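\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\e}{\epsilon}
\newcommand{\pb}[2]{\left\{#1,#2\right\}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Algebraic solutions to WDVV from the eigenvalues\\ of Drinfeld-Sokolov Lax matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
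A short proof is given that the generalized Drinfeld-Sokolov hierarchy of a
regular primitive conjugacy class in a Weyl group $W$ yields, after Dirac
reduction and passage to the dispersionless limit, an algebraic solution to
the WDVV equations with monodromy group $W$. The flat coordinates and the
potential are read off from two terms of the diagonalized Lax matrix. The non
degeneracy assumption of the original construction is removed.
\end{abstract}

\section{Introduction and discussion}

The WDVV equations ask for a function $F(t^1,\dots,t^r)$ whose third
derivatives $F_{abc}$ satisfy
\begin{equation}\label{eq:WDVV}
 F_{abe}\,\eta^{ef}F_{fcd}=F_{cbe}\,\eta^{ef}F_{fad},\qquad
 F_{1ab}=\eta_{ab},\qquad
 \sum_a d_at^a\partial_aF=(3-d)F,
\end{equation}
where $\eta_{ab}$ is a constant matrix with inverse $\eta^{ab}$. Solutions are
the potentials of Frobenius manifolds~\cite{DuRev}. Polynomial ones live on
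the orbit spaces of Coxeter groups~\cite{DuCox}. For Weyl groups they also
arise as dispersionless limits of the Drinfeld-Sokolov
hierarchies~\cite{DS,Krichever,DLZ}.

O.~Pavlyk~\cite{Pavlyk} considered the generalized
hierarchy~\cite{gDS1,gDS2} of a regular primitive conjugacy class $[w]$, of
order $N$, in the Weyl group $W$ of a simple Lie algebra $\g$. Its Poisson
pencil acquires a dispersionless limit after Dirac reduction to a variety
$\M_r$ of stationary points. His main result is that this limit is the flat
pencil of an algebraic solution to~\eqref{eq:WDVV} with $d=1-2/N$ and
monodromy group $W$. The argument assumes that a certain Jacobian does not
vanish on $\M_r$. It goes through the Miura map, a finite group of non linear
transformations and tables of conjugacy classes.

The closest later work is that of Y.~Dinar~\cite{Dinar}, who gave a uniform
construction for the wider family of regular cuspidal classes attached to
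distinguished nilpotent elements of semisimple type. It uses
completeness of the argument shift family (see also~\cite{DinarInt}), relations
among exponents verified from tables, and special coordinates built from
invariant polynomials. Both authors finish by applying Dubrovin's
reconstruction theorem for flat pencils~\cite{DuFlat}.

We replace these tools by one observation. At a point of $\M_r$ the
differentials of the Casimirs $t^a$ of the first bracket extend to elements
$B^a(z)\in\g$ which commute with the Lax matrix and are polynomial in the
spectral parameter $z$. The coefficients of the limiting bracket are the
polynomials $(B^a,B^b)$ and $(B^a,\partial_cB^b)$, so they can be computed at
$z=\infty$, where the Lax matrix is diagonalizable. Equations~\eqref{eq:WDVV}
follow by cross differentiation, and $F$ turns out to be the restriction of an
explicit polynomial.

Several ingredients are borrowed. The variety $\M_r$ and the estimate of the
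Dirac correction come from~\cite{Pavlyk}. The link between $\eta$ and the
Killing form of a Cartan subalgebra is due to Dinar~\cite{Dinar}. Reading flat
coordinates from an expansion at infinity is classical in type
$A$~\cite{Krichever,DuRev}, and the linear equations that we differentiate are
Dubrovin's Gauss-Manin system~\cite{DuRev,DuFlat}.

Section~\ref{sec:prel} recalls the Poisson pencil, and section~\ref{sec:geom}
describes $\M_r$ through the eigenvalues of the Lax matrix.
Section~\ref{sec:limit} proves Pavlyk's result (Theorems~\ref{thm:main}
and~\ref{thm:mon}) on any \emph{sheet} of $\M_r$, that is, any piece on which
the $t^a$ are coordinates. Under his assumption $\M_r$ is a union of sheets, so
the proof of the original statement ends there, without any case analysis.
Section~\ref{sec:exist} goes further and shows that sheets always exist.
Section~\ref{sec:ex} illustrates the construction for the class $D_4(a_1)$.

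\section{Preliminaries}\label{sec:prel}

Let $\g$ be a complex simple Lie algebra of rank $r$, with invariant form
$(\cdot,\cdot)$ and simply connected group $G$. A class $[w]\subset W$ is
\emph{regular} if $w$ has an eigenvector lying on no mirror. It is
\emph{primitive} if it meets no proper reflection subgroup; equivalently,
$\det(1-w)$ equals the determinant of the Cartan matrix~\cite{Carter,KP}. In
particular a primitive $w$ fixes no nonzero vector.

Let $[w]$ be regular and primitive of order $N$, and put $\omega=e^{2\pi i/N}$.
The hierarchy is defined by the following data~\cite[\S9]{Springer},
\cite{DF}.
\begin{itemize}
\item An $sl_2$ triple, $[\rho,I_\pm]=\pm I_\pm$, $[I_+,I_-]=2\rho$, for which
 $\ad\rho$ gives an integer grading $\g=\bigoplus_{|k|<N}\g_k$.
\item An element $C\in\g_{1-N}$ such that $\Lambda=I_++C$ is regular
 semisimple and $\theta=\Ad\exp(2\pi i\rho/N)$ acts as $w$ on the Cartan
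 subalgebra $\h=\Ker\ad\Lambda$.
\end{itemize}
Choose a basis $b_a$ of $\h$ with
\[
 wb_a=\omega^{-k_a}b_a,\quad 0<k_a<N,\qquad b_1=\Lambda/N,\quad k_1=N-1 .
\]
Let $b^a$ be the dual basis, and set $\eta_{ab}=(b_a,b_b)$, $\nu_a=k_a/N$ and
$d_a=(k_a+1)/N$. Define the operator $\nu$ on $\h$ by $\nu b_a=\nu_ab_a$. A
star denotes the adjoint with respect to $(\cdot,\cdot)$. Since $w$ is
orthogonal,
\begin{equation}\label{eq:nu}
 \nu+\nu^*=1 .
\end{equation}

Put $V=\Ker\ad I_-$ and $\M=I_++V$; note that $C\in V$. This is a
Drinfeld-Sokolov gauge: the group $\exp\g_{<0}$, which fixes $C$, brings each
element of $I_++\g_{\leqslant0}$ into $\M$. The phase space of the hierarchy
consists of the loops $q(x)$ in $\M$. Its Poisson pencil~\cite{gDS2}, written
in this gauge as in~\cite{BFOFW}, is
\begin{equation}\label{eq:pencil}
 \pb{\varphi}{\psi}_z=\pb{\varphi}{\psi}_2+z\pb{\varphi}{\psi}_1
 =\frac1\e\oint\bigl(\xi_\varphi,\ \e\,\partial_x\xi_\psi+[q+zC,\xi_\psi]\bigr)\,dx .
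\end{equation}
Here $\xi_\varphi,\xi_\psi$ are loops in $\g\simeq\g^*$ whose restrictions to
$V$ are the variational derivatives of $\varphi,\psi$. The extension $\xi_\psi$
is fixed by the condition
\begin{equation}\label{eq:lift}
 \e\,\partial_x\xi_\psi+[q+zC,\xi_\psi]\in V ,
\end{equation}
and then the choice of $\xi_\varphi$ does not matter.
Condition~\eqref{eq:lift} has a unique solution, polynomial in $\e$, $z$, $q$
and the derivatives of $q$. Indeed, $\ad I_+\colon V^\perp\to\g/V$ is an
isomorphism raising the degree by one, while the other terms do not raise the
degree.

The coefficient of $1/\e$ in~\eqref{eq:pencil} is a pencil of Poisson tensors
$\pi(q+zC)=\pi(q)+z\pi_1(q)$ on $\M$. The map $\pi(q)\colon V^*\to V$ sends a
covector to $[q,\xi]$, where $\xi$ is its unique extension with $[q,\xi]\in V$.
Consequently
\begin{equation}\label{eq:ker}
 \text{restriction to $V$ is an isomorphism}\quad \Ker\ad q\to\Ker\pi(q).
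\end{equation}
In particular $\pi(I_+)=0$. The scaling $q\mapsto c\Ad(c^{-\rho})q$ gives the
coordinates on $V\cap\g_{-k}$ the weight $k+1$, which lies between $1$ and $N$.
It contracts $\M$ to $I_+$ and multiplies $\pi$ and $\pi_1$ by powers of $c$.

\section{Finite dimensional geometry of the pencil}\label{sec:geom}

Let $q=I_++\sum q_k\in\M$ with $q_k\in\g_{-k}$, and put $\zeta=z^{1/N}$. Then
\[
 \Ad(\zeta^{\rho})(q+zC)=\zeta\Bigl(\Lambda+\sum_k\zeta^{-k-1}q_k\Bigr).
\]
An element of $\g$ near the regular semisimple element $\Lambda$ has a unique
conjugate in $\h$ near $\Lambda$, which depends on it holomorphically. So for
large $z$ the Lax matrix $q+zC$ is conjugate to a convergent series
$\mu=\zeta\Lambda+O(1)$ with values in $\h$. Its coefficient of $\zeta^{-k}$ is
a polynomial on $\M$ of weight $k+1$. By uniqueness
$\mu(\omega\zeta)=w\mu(\zeta)$, and therefore
\begin{equation}\label{eq:mu}
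 \mu(q,z)=z^{1/N}\Lambda+z^{-\nu}\Bigl(t(q)-\frac{\nu\,p(q)}{z}+O(z^{-2})\Bigr),
\end{equation}
where the bracket is a power series in $1/z$. This defines polynomial maps
$t,p\colon\M\to\h$. The components $t^a=(b^a,t)$ and $p_a=(b_a,p)$ have weights
$k_a+1$ and $2N+1-k_a$. For constant $q$ the Drinfeld-Sokolov dressing is just
this diagonalization, so the $t^a$ are, up to normalization and order, the
densities called ${\mathcal N}^a$ in~\cite{Pavlyk}.

Differentials will be taken on $\M$, at fixed $z$. If $T\in G$ satisfies
$\Ad_T(q+zC)=\mu$, then, because $\h\perp[\g,\mu]$,
\begin{equation}\label{eq:dmu}
 (y,d\mu)=(\Ad_T^{-1}y)\big|_V\qquad\text{for all }y\in\h .
\end{equation}
By~\eqref{eq:ker}, the $r$ components of $d\mu$ form a basis of $\Ker\pi(q+zC)$.

\begin{lemma}\label{lem:cas}
At every point of $\M$ the $dt^a$ form a basis of $\Ker\pi_1$.
\end{lemma}
\begin{proof}
The leading terms of $(\pi+z\pi_1)d\mu=0$ give $\pi_1dt^a=0$. The coefficients
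that follow $t$ in~\eqref{eq:mu} have weight greater than $N$, hence no linear
part. So $d\mu=z^{-\nu}dt$ at $I_+$, and the $dt^a$ are independent there.
Moreover $\pi_1(I_+)=\pi(\Lambda)$ has corank $r$. Thus near $I_+$ the $dt^a$
are independent and $\pi_1$ has corank at most $r$. Scaling extends this to all
of $\M$.
\end{proof}

\begin{definition}
Let $\M_r\subset\M$ be the variety of common zeros of the Hamiltonian vector
fields $\pi\,dt^a$. A \emph{sheet} is a connected complex submanifold of $\M$,
contained in $\M_r$, on which $t^1,\dots,t^r$ are coordinates.
\end{definition}

By Lemma~\ref{lem:cas} we have $\pi(q)dt^a=\pi(q+zC)dt^a$ for all $z$. Hence
\begin{equation}\label{eq:Mr}
 q\in\M_r\iff\text{the components of $d\mu(q,z)$ span the same space as the $dt^a$.}
\end{equation}

\begin{remark}\label{rem:hyp}
In~\cite{Pavlyk} the variety is cut out by just one of the fields $\pi\,dt^a$,
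whose zeros on the level sets of $t$ are assumed non degenerate. Such a variety
is locally a sheet. Indeed, the next terms of $(\pi+z\pi_1)d\mu=0$ put
$\pi\,dt^a$ in the image of $\pi_1$, so the $t^a$ are in involution. Their
flows therefore commute and preserve the level sets, and an isolated zero of
one field is a zero of all. The implicit function theorem does the rest.
\end{remark}

On a sheet we write $\partial_a=\partial/\partial t^a$ and
$E=\sum d_at^a\partial_a$.

\begin{lemma}\label{lem:sheet}
On a sheet, $\partial_1\mu=\partial_z\mu$. If $f$ is a polynomial in the $t^a$
and $p_a$ of weight $m$, its restriction to the sheet is an algebraic function
of $t$, and $Ef=(m/N)f$.
\end{lemma}
\begin{proof}
By~\eqref{eq:Mr}, the equalities $d\mu=\sum\partial_a\mu\,dt^a$ and
$df=\sum\partial_af\,dt^a$ hold on all vectors of $V$, whether tangent to the
sheet or not. Evaluate the first on $C$. We have $d\mu(C)=\partial_z\mu$, which
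by~\eqref{eq:mu} also gives $dt(C)=b_1$; so $\partial_z\mu=\partial_1\mu$.
Evaluating the second on the generator of scaling gives $Ef=(m/N)f$. Finally,
by~\eqref{eq:Mr} the polynomial map $(t,f)\colon\M\to\C^{r+1}$ has rank $r$ at
each point of $\M_r$. It therefore sends $\M_r$ into an algebraic hypersurface.
\end{proof}

We shall also use the product over all roots
$\Delta(q,z)=\prod_\alpha\alpha(\mu)$. It is the value of an invariant
polynomial at $q+zC$. So it is a polynomial in $q$ and $z$, whose leading
coefficient in $z$ is the nonzero constant $\prod\alpha(\Lambda)$. Outside
$\Delta=0$ the element $q+zC$ is regular semisimple, and $\mu$ continues
analytically with branches that differ by elements of $W$. On a sheet
$\partial_z\Delta=\partial_1\Delta$, so $\Delta(\cdot,z)$ does not vanish
identically there for any value of $z$.

\section{Dispersionless limit}\label{sec:limit}

Fix a sheet $U$. For $q\in U$ the covector $dt^a$ lies in $\Ker\pi(q+zC)$ for
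every $z$. Let $B^a(q,z)\in\g$ be its extension commuting with $q+zC$. It
solves~\eqref{eq:lift} with $\e=0$, so it is \emph{polynomial in $z$}.

\begin{proposition}\label{prop:dirac}
The Dirac reduction of $\pb{\cdot}{\cdot}_z$ to loops in $U$ is defined
wherever $\Delta(q,z)\ne0$. As $\e\to0$ it tends to
\begin{equation}\label{eq:hydro}
\begin{gathered}
 \pb{t^a(x)}{t^b(y)}^*_z=g_z^{ab}\,\delta'(x-y)+\Gamma^{ab}_{z,c}\,t^c_x\,\delta(x-y),\\
 g_z^{ab}=(B^a,B^b),\qquad \Gamma^{ab}_{z,c}=(B^a,\partial_cB^b).
\end{gathered}
\end{equation}
The reduction of $\pb{\cdot}{\cdot}_1$ tends to the coefficient of $z$
in~\eqref{eq:hydro}.
\end{proposition}
\begin{proof}
Take $\varphi=\oint\varphi_a(x)t^a\,dx$ and $\psi=\oint\psi_b(x)t^b\,dx$. On a
loop in $U$ we may choose $\xi_\varphi=\varphi_aB^a$, while
$\xi_\psi=\psi_bB^b+O(\e)$. As $\xi_\varphi$ commutes with $q+zC$, the
commutator drops out of~\eqref{eq:pencil}:
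\[
 \pb{\varphi}{\psi}_z=\oint\bigl(\varphi_aB^a,\partial_x(\psi_bB^b)\bigr)dx+O(\e).
\]
The leading term is~\eqref{eq:hydro}. Now complete $t$ to local coordinates
$(t,\chi)$ on $\M$ with $U=\{\chi=0\}$. Dirac reduction subtracts
$\pb{t}{\chi}\pb{\chi}{\chi}^{-1}\pb{\chi}{t}$. The kernel of $\pi(q+zC)$ is
spanned by the $dt^a$. Hence $\pb{t}{\chi}=O(1)$, and the $1/\e$ term of
$\pb{\chi}{\chi}$ is an invertible matrix. So the correction exists as a formal
series in $\e$ and is $O(\e)$. By Lemma~\ref{lem:cas} the same estimate holds
for the first bracket.
\end{proof}

\begin{theorem}\label{thm:main}
The restriction to $U$ of the polynomial
\begin{equation}\label{eq:F}
 F=\frac1{2N+2}\sum_a(k_a+1)\,t^ap_a
\end{equation}
is an algebraic solution to~\eqref{eq:WDVV} with $\eta_{ab}=(b_a,b_b)$,
$d_a=(k_a+1)/N$ and $d=1-2/N$. The limit~\eqref{eq:hydro} is the flat pencil of
this solution: with $F^{ab}=\eta^{ae}\eta^{bf}\partial_e\partial_fF$,
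\begin{equation}\label{eq:flat}
 g_z^{ab}=(\nu_a+\nu_b)F^{ab}+z\,\eta^{ab},\qquad
 \Gamma^{ab}_{z,c}=\nu_b\,\partial_cF^{ab}.
\end{equation}
Each metric $g_z$ is generically non degenerate, and the components of
$\mu(\cdot,z)$ are flat coordinates for it.
\end{theorem}
\begin{proof}
Let $z$ be large. View the Jacobians $J=\partial\mu/\partial t$ and
$H=\partial p/\partial t$ as operators on $\h$, and put $Y=(J^*)^{-1}$.
By~\eqref{eq:mu},
\begin{equation}\label{eq:JY}
 J=z^{-\nu}\Bigl(1-\frac{\nu H}{z}+\dots\Bigr),\qquad
 Y=z^{\nu^*}\Bigl(1+\frac{H^*\nu^*}{z}+\dots\Bigr).
\end{equation}
We have $(Yb^a,d\mu)=dt^a$, so $B^a=\Ad_T^{-1}(Yb^a)$ by~\eqref{eq:dmu}
and~\eqref{eq:ker}. Substitute this in~\eqref{eq:hydro}. Derivatives of $T$ do
not contribute, since $\h\perp[\g,\h]$, and we get
\begin{equation}\label{eq:gY}
 g_z^{ab}=(Yb^a,Yb^b),\qquad \Gamma^{ab}_{z,c}=(Yb^a,\partial_cYb^b).
\end{equation}
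Here $Yb^a$ is the gradient of $t^a$ as a function of $\mu$. Thus
in the coordinates $\mu$ the bracket~\eqref{eq:hydro} is the constant one
given by $(\cdot,\cdot)$. This extends to all points with $\Delta\neq0$ by
analytic continuation, since~\eqref{eq:dmu} and~\eqref{eq:Mr} keep $J$
invertible there.

By~\eqref{eq:gY}, the operators $Y^*Y$ and $Y^*\partial_cY$ are polynomial in
$z$. So they equal the polynomial parts of their expansions, which we find
from~\eqref{eq:JY} and~\eqref{eq:nu}. Since $Y^*=J^{-1}$, the result is
\begin{equation}\label{eq:key}
 J^{-1}Y=z+\nu H+H^*\nu^*,\qquad J^{-1}\partial_cY=\partial_cH^*\,\nu^* .
\end{equation}

The relation $\partial_1\mu=\partial_z\mu$ gives $\partial_1p=t$, hence
$\partial_1H=1$. So the case $c=1$ of~\eqref{eq:key} reads
\begin{equation}\label{eq:Yz}
 \partial_zY=J\nu^* .
\end{equation}
Equating $\partial_c\partial_zY$ with $\partial_z\partial_cY$ and cancelling
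$\nu^*$, we obtain
\begin{equation}\label{eq:GM}
 \partial_cJ=\partial_zJ\;\partial_cH^* .
\end{equation}
The leading term of~\eqref{eq:GM} is $\partial_cH=\partial_cH^*$. Thus
$\partial_bp_a-\partial_ap_b$ is constant. By Lemma~\ref{lem:sheet} it is
homogeneous for $E$ of degree $2-\nu_a-\nu_b>0$, so it vanishes. Hence $H=H^*$
and the form $p_a\,dt^a$ is closed. This form has degree $2+2/N=3-d$, so by
Euler's formula it is the differential of~\eqref{eq:F}. In particular
$F_{abc}=(b_a,\partial_cH\,b_b)$ and $F_{1ab}=\eta_{ab}$. Algebraicity and
quasihomogeneity of $F$ follow from Lemma~\ref{lem:sheet}, and~\eqref{eq:key}
becomes~\eqref{eq:flat}.

It remains to check associativity, which says that the operators $\partial_aH$
commute. Applying~\eqref{eq:GM} twice,
\[
 \partial_a\partial_bJ=\partial_z^2J\;\partial_aH\,\partial_bH
   +\partial_zJ\;\partial_a\partial_bH .
\]
The operator $\partial_z^2J=z^{-\nu-2}\bigl(\nu(\nu+1)+O(1/z)\bigr)$ is
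invertible, so $\partial_aH\,\partial_bH$ is symmetric in $a$ and $b$.
\end{proof}

The monodromy group of a Frobenius manifold consists of the transformations
that the flat coordinates of its pencil undergo along closed paths. To find it
we use Liouville's theorem in the following form: a finitely valued holomorphic
function on a finitely punctured plane, bounded near the punctures and tending
to $0$ at infinity, is zero. (Consider the symmetric functions of its
branches.)

\begin{theorem}\label{thm:mon}
The Frobenius manifold of Theorem~\ref{thm:main} is generically semisimple, and
its monodromy group is $W$.
\end{theorem}
\begin{proof}
Any closed path in $\M_r\times\C$ avoiding $\Delta=0$ changes $\mu$ by an
element of $W$. We show that loops in $z$ already give all of $W$.

Pass to a small open subset of $U$ on which the distinct zeros of
$\Delta(q,\cdot)$ stay distinct and depend holomorphically on $t$. Let
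$u_1,\dots,u_l$ be those at which $\mu$ branches. Being locally bounded, $\mu$
is holomorphic at the other zeros, and near $u_i$ it is holomorphic in $t$ and
$(z-u_i(t))^{1/|W|}$. If a tangent vector $X$ annihilates all $du_i$, then
$X\mu$ is locally bounded in $z$. By~\eqref{eq:mu} it tends to $0$ at infinity.
So $X\mu=0$, and $X=0$ because $J$ is invertible. Hence $l\geqslant r$.

The matrix $Y$ has the same monodromy as $\mu$. By~\eqref{eq:key}
and~\eqref{eq:Yz} it satisfies
\[
 \partial_zY=Y(z+A)^{-1}\nu^*,\qquad A=\nu H+H\nu^*=E(H).
\]
So each $-u_i$ is an eigenvalue of $A$. Thus $l=r$ and $A$ has simple spectrum.
Since $A$ is multiplication by the Euler field, the Frobenius algebra is
semisimple. The equation for $Y$ now has simple poles with residues of rank
one. The monodromy at $u_i$ is therefore a nontrivial element of $W$ having
$r-1$ eigenvalues equal to $1$, that is, a reflection. The product of these
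reflections is the monodromy $w$ along a large circle. As $w$ is primitive,
they generate $W$.
\end{proof}

\section{Existence of sheets}\label{sec:exist}

We now remove the assumption recalled in Remark~\ref{rem:hyp}. The plan is to
reverse the last proof and recover a point of $\M_r$ from its branch points.
This is a Riemann-Hilbert problem with monodromy in the normalizer of a torus,
of the kind studied for $GL_n$ by D.~Korotkin~\cite{Korotkin}.

Fix distinct points $u_1,\dots,u_r\in\C$ and simple loops around them whose
product is a large positive circle. Near $u_i$ we always take the branch
reached along the $i$th loop.

\begin{lemma}\label{lem:RH}
Let $K$ be a connected complex reductive group. Let $\psi_i$ be multivalued
holomorphic $K$-valued functions on punctured discs about $u_i$, with monodromy
$\psi_i\mapsto n_i\psi_i$. Suppose that $n_1\cdots n_r=\exp(2\pi i\kappa/N)$,
where $\kappa$ is semisimple and $\ad\kappa$ has integer eigenvalues in
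$(-N,N)$. Then there is a multivalued holomorphic function
$\Psi\colon\C\setminus\{u_i\}\to K$ with monodromies $n_i$ such that
$\psi_i^{-1}\Psi$ extends holomorphically to $u_i$ and, near infinity,
\[
 \Psi=\Phi(\zeta)\,\zeta^{\kappa+N\beta},\qquad
 [\kappa,\beta]=0,\quad \exp(2\pi i\beta)=1,
\]
with $\Phi$ holomorphic at $\zeta=\infty$ and $\Phi(\infty)=1$.
\end{lemma}
\begin{proof}
Extend the flat bundle with monodromies $n_i$ to the sphere, using $\psi_i$ at
$u_i$ and $\zeta^\kappa$ at infinity. By Grothendieck's theorem~\cite{Groth},
every holomorphic principal $K$-bundle on the sphere has a transition function
$z^\beta$, with $\beta$ a cocharacter of a prescribed maximal torus. Choose a
torus whose Lie algebra contains $\kappa$. We get a function $\Psi$ with the
required behaviour at the $u_i$ and with $\Psi=\zeta^\kappa\phi(z)z^\beta$,
where $\phi$ is holomorphic at infinity.

Let $P$ and $P'$ be the parabolic subgroups formed by the non positive
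eigenspaces of $\ad\kappa$ and $\ad\beta$. By the Bruhat decomposition
$\phi(\infty)=ava'$, where $a\in P$, $a'\in P'$ and $v$ normalizes the torus.
Multiply $\Psi$ on the right by $z^{-\beta}a'^{-1}z^\beta v^{-1}$, which is
polynomial in $z$. This replaces $\beta$ by $\Ad_v\beta$ and makes
$\phi=a\exp O(\zeta^{-N})$. Then $\Phi=\zeta^\kappa\phi\,\zeta^{-\kappa}$ is
holomorphic at infinity, and $\Phi(\infty)$ commutes with $\kappa$. Finally
multiply $\Psi$ on the right by $\Phi(\infty)^{-1}$ and conjugate $\beta$
accordingly.
\end{proof}

The next lemma will rule out the shift $\beta$. For $\lambda=\rho$, the
identity~\eqref{eq:norm} in its proof is the formula for the vacuum energy in
the twisted realizations of the basic representation~\cite{KP}.

\begin{lemma}\label{lem:norm}
Let $\g$ be simply laced. Let $\lambda=\rho+N\beta$, where $[\rho,\beta]=0$ and
$\exp(2\pi i\beta)=1$ in $G$. If each $b^a$ has only components of
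$\ad\lambda$-degree at most $k_a$, then $\beta=0$.
\end{lemma}
\begin{proof}
Normalize the roots by $(\alpha,\alpha)=2$ and put $D=\ad\lambda$. Since
$\exp(2\pi iD/N)=\theta$, the degrees occurring in $b^a$ are among
$k_a,k_a-N,\dots$. Those occurring in $b_a$ are at most $N-k_a$. So
$(D-k_a)(D-k_a+N)b^a$ is orthogonal to $b_a$. Also
$(Db^a,b_a)=(\lambda,[b^a,b_a])=0$. Hence $(D^2b^a,b_a)=k_a(N-k_a)$ for each
$a$.

The operator $\sum_a\ad b_a\ad b^a$ acts by $2$ on every root space of $\h$.
Moreover $\lambda\perp\h$, because $\theta$ fixes $\lambda$ and has no fixed
vector in $\h$. Therefore
\begin{equation}\label{eq:norm}
 2(\lambda,\lambda)=\sum_a\bigl(\lambda,[b_a,[b^a,\lambda]]\bigr)
 =\sum_a(D^2b^a,b_a)=\sum_ak_a(N-k_a).
\end{equation}
The hypothesis also holds for $\rho$ itself, so
$(\lambda,\lambda)=(\rho,\rho)$.

Now $\beta$ lies in the root lattice of a Cartan subalgebra containing $\rho$.
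Write it as a sum of $m$ roots with $m$ minimal. No two of them have negative
inner product, so $(\beta,\beta)\geqslant2m$, while
$|(\rho,\beta)|\leqslant(N-1)m$. Thus
$0=2N(\rho,\beta)+N^2(\beta,\beta)\geqslant2Nm$, and $m=0$.
\end{proof}

\begin{theorem}\label{thm:exist}
For every regular primitive class the variety $\M_r$ contains a sheet.
\end{theorem}
\begin{proof}
An element of $W$ without fixed vectors is a product of $r$
reflections~\cite{Carter}. Write $w=s_1\cdots s_r$, with roots $\alpha_i$.
Assume first that $\g$ is simply laced.

\emph{Step 1: the eigenvalues.} Apply Lemma~\ref{lem:RH} to $GL(\h)$ with
$\psi_i=(z-u_i)^{(1-s_i)/4}$ and $\kappa=N\nu^*$, and call the solution $Z$.
The function $\det Z\cdot\prod(z-u_i)^{-1/2}$ is entire, has no zeros and grows
polynomially, so it is constant. Since $\Tr\nu^*=r/2$, this gives $\Tr\beta=0$.
If $\beta\ne0$, then $\kappa+N\beta$ has an eigenvector $b$ with negative
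eigenvalue, and $Zb$ contradicts Liouville's theorem. Thus $\beta=0$ and
\[
 Zb^a=\zeta^{k_a}\bigl(b^a+O(1/\zeta)\bigr),\qquad Z\Lambda=\zeta\Lambda+O(1).
\]

\emph{Step 2: the Lax matrix.} In the root subgroup $SL_2\to G$ of $\alpha_i$
take
\[
 \psi_i=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}
 \diag\bigl(y^{1/4},y^{-1/4}\bigr),\qquad y=z-u_i .
\]
Its monodromy $n_i$ is antidiagonal, hence a lift of $s_i$, and
\begin{equation}\label{eq:local}
 \Ad_{\psi_i}^{-1}\bigl(y^{1/2}\alpha_i^\vee\bigr)=\begin{pmatrix}0&1\\y&0\end{pmatrix}.
\end{equation}
All lifts of $w$ are conjugate under $\exp\h$, since $1-w$ is invertible. So
after conjugating all $\psi_i$ by one element of $\exp\h$ we have
$n_1\cdots n_r=\exp(2\pi i\rho/N)$. Lemma~\ref{lem:RH} for $G$ and
$\kappa=\rho$ gives $\Psi=\Phi\,\zeta^\lambda$ with $\lambda=\rho+N\beta$. For
$b\in\h$ put
\[
 L_b(z)=\Ad_\Psi^{-1}(Zb).
\]
This function is single valued. Near $u_i$ we have
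$Zb=f_0+f_1y^{1/2}\alpha_i^\vee$, with $f_0,f_1$ holomorphic and
$\alpha_i(f_0)=0$. By~\eqref{eq:local}, $L_b$ is entire, and hence a
polynomial. Moreover
\begin{equation}\label{eq:asym}
 \Ad(\zeta^\lambda)L_{b^a}(\zeta^N)=\zeta^{k_a}\bigl(b^a+O(1/\zeta)\bigr).
\end{equation}
A nonzero component of $L_{b^a}$ of $\ad\lambda$-degree $j$ makes the left side
grow at least like $\zeta^j$. So neither $L_{b^a}$ nor $b^a$ has components of
degree $j>k_a$, and Lemma~\ref{lem:norm} gives $\lambda=\rho$.

Now $\Ad(\zeta^\rho)L_\Lambda=\zeta\Lambda+O(1)$, which forces
$L_\Lambda=q+zC$ with a constant $q\in I_++\g_{\leqslant0}$. Multiplying $\Psi$
on the right by a constant in $\exp\g_{<0}$, we arrange that $q\in\M$. Then
$\mu(q,z)=Z\Lambda$.

\emph{Step 3: the point $q$ lies in $\M_r$.} By~\eqref{eq:dmu},
$L_b|_V=(Zb,d\mu)$. The left side is polynomial in $z$ and the right side is
$O(\zeta^{N-2})$, so both are constant. Thus the span of the components of
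$d\mu$ does not depend on $z$. It contains the $dt^a$, which are the limits of
the components of $z^\nu d\mu$. By~\eqref{eq:Mr}, $q\in\M_r$.

\emph{Step 4: counting parameters.} The vector $\mu(q,u_i)$ is fixed by $s_i$,
so $\Delta(q,u_i)=0$. The $r$ points $u_i$ were arbitrary, and each
$\Delta(q,\cdot)$ has finitely many zeros. So the image of $\M_r$ under
$q\mapsto\Delta(q,\cdot)$ has dimension at least $r$. This map therefore has
rank at least $r$ at some smooth point of $\M_r$. By~\eqref{eq:Mr}, $d\Delta$
is a combination of the $dt^a$, so $t|_{\M_r}$ is a submersion at that point.
The image of a local section is a sheet.

\emph{The remaining algebras.} Outside the simply laced types, the primitive
classes are the Coxeter classes and $F_4(a_1)$~\cite{Carter}. For a Coxeter
class $I_+$ is principal and $\dim\M=r$. Then $\M_r=\M$ by~\eqref{eq:Mr}, and
the $t^a$ are local coordinates by Lemma~\ref{lem:cas}.

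For $F_4(a_1)$ only the equality $\lambda=\rho$ in Step 2 needs a new argument.
Embed $F_4$ in $E_6$ by folding. The centralizer of $\h$ is a Cartan subalgebra
$\tilde\h=\h\oplus\h'$ of $E_6$, and $\ad\rho$ has the same eigenvalues on both
algebras. A long root $SL_2$ of $F_4$ is a root $SL_2$ of $E_6$. A short one is
the diagonal in a product of two commuting root subgroups. The group $W$ maps
onto $S_3\times S_3$, long and short reflections going to transpositions of the
first and second factor, and $\h'$ is the reflection representation of the
second factor.

The four $s_i$ generate $W$ by primitivity. So exactly two are short, and their
product has order $3$ on $\h'$. Hence $w$ has no fixed vector in $\tilde\h$,
and the ranks of the $1-s_i$ on $\tilde\h$ add up to $6=\dim\tilde\h$. These two
facts are what Step 1 requires, so it applies to $\tilde\h$.
Using~\eqref{eq:local} in each $SL_2$ factor, we see that $L_b$ is polynomial
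and~\eqref{eq:asym} holds for an eigenbasis of $\tilde\h$.
Lemma~\ref{lem:norm}, which uses nothing about $w$ except the absence of fixed
vectors, now applies in $E_6$ and gives $\lambda=\rho$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:exist} bypasses the Jacobian condition of~\cite{Pavlyk} and
does not assert it. Apart from $\det(1-w)\ne0$, primitivity was used only at the
end of Theorem~\ref{thm:mon} and for the non simply laced algebras in
Theorem~\ref{thm:exist}. So Theorem~\ref{thm:main} holds on every sheet for the
cuspidal classes of~\cite{Dinar} as well, and for simply laced $\g$ our proof
shows that such sheets exist.
\end{remark}

\section{Example: the class $D_4(a_1)$}\label{sec:ex}

Here $N=4$ and the $k_a$ are $3,3,1,1$. In the standard coordinates on
$\h=\C^4$, and up to a factor that we ignore, $\Lambda=(1,i,c,ic)$ with
$c\neq0$ and $c^4\ne1$. Consider
\[
 z=y^4-4a_+y^2-4a_0-4a_-(v/y)^2+(v/y)^4,\qquad f(y)=y+cv/y .
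\]
For generic parameters $a_\pm,a_0,v$, the eight solutions $\pm y_j(z)$ branch
at four points, each time by a reflection of $W(D_4)$. Number them so that
$y_1\sim v/y_3\sim\zeta$ and $y_2\sim v/y_4\sim i\zeta$. By Liouville's
theorem, $\bigl(f(y_1),\dots,f(y_4)\bigr)$ is the function $\mu=Z\Lambda$ of
section~\ref{sec:exist}.

Expanding $f$ at $y=\infty$ and $y=0$ gives the flat coordinates, up to a linear
change:
\[
 \tau_\pm=a_\pm+c^{\pm1}v,\qquad
 \sigma_\pm=a_0+\tfrac12a_\pm^2-c^{\pm1}v\,a_\pm .
\]
Eliminating $a_\pm$ and $a_0$ leaves
\[
 \tfrac32\,(c^2-c^{-2})\,v^2-2\,(c\,\tau_+-c^{-1}\tau_-)\,v
 +\tfrac12\,(\tau_+^2-\tau_-^2)=\sigma_+-\sigma_- .
\]
By~\eqref{eq:F}, the potential is a polynomial in $\tau_\pm$, $\sigma_\pm$ and
$v$. It thus involves a single square root, as does the potential computed
in~\cite{Pavlyk}.

\end{document}
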